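\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{nosep,topsep=0.2em,label=(\roman*)}
\setlist[itemize]{nosep,topsep=0.3em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dmax}{d_{\max}}

\title{Unsplittable Multiflows in Graphs Excluding a Kuratowski Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An undirected multiflow instance consists of a capacitated supply graph $G$ and a demand graph $H$. By a classical theorem of Seymour, the cut condition guarantees a fractional multiflow whenever $G+H$ has no $K_5$ minor. Much less is known if every demand must use a single path. For planar $G+H$, Alem\'an Espinosa, Kumar, Poremba, and Shepherd recently proved that it suffices to raise each capacity by twice the largest demand $\dmax$, and that $1.5\,\dmax$ can be necessary.

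We prove an unsplittable version of Seymour's theorem: an additive increase of $O(\dmax)$ suffices whenever $G+H$ has no $K_5$ minor. The same holds for feasible instances with no $K_{3,3}$ minor. The proof groups the pieces of a clique-sum decomposition so that rounding errors decay as they are handed from one group to the next. We also close the gap for planar $G+H$ by showing that $2\dmax$ is optimal.
\end{abstract}

\section{Introduction}

A central theme in the theory of multiflows is to identify networks in which the obvious obstruction to routing, a cut with too little capacity, is the only one. The classical answers allow each demand to be divided among several paths. If demands are indivisible, some violation of the capacities is unavoidable, already for parallel edges between two vertices. The best one can hope for is a violation that depends on the largest demand only, and neither on the capacities nor on the size of the network. We study such guarantees in the following setting.

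\begin{definition}[Multiflow instance]
An \emph{instance} $(G,H,u,d)$ consists of undirected loopless multigraphs $G=(V,E)$ and $H=(V,D)$, capacities $u\in\mathbb Q_{\ge0}^E$, and values $d\in\mathbb Q_{>0}^D$. The edges of $G$ are \emph{supply edges} and those of $H$ are \emph{demands}. We write $G+H=(V,E\cup D)$ and $\dmax=\max_{h\in D}d(h)$.
\end{definition}

A \emph{multiflow} distributes the value $d(h)$ of each demand $h$ over paths in $G$ joining the ends of $h$. The \emph{load} of an edge is the total amount on the paths containing it. The instance is \emph{feasible} if some multiflow has load at most $u(e)$ on every edge $e$. This requires the \emph{cut condition}, namely $d(\delta_H(S))\le u(\delta_G(S))$ for all $S\subseteq V$.

\begin{theorem}[Seymour \cite{Sey81}]\label{thm:seymour}
If $G+H$ has no $K_5$ minor, then the cut condition implies feasibility.
\end{theorem}

As a statement about minor-closed classes for $G+H$, this is best possible, because it fails for $G=K_{2,3}$ and $G+H=K_5$.

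A multiflow is \emph{unsplittable} if it uses one path per demand. It has \emph{violation} at most $c$ if its load on every edge $e$ is at most $u(e)+c$. The model for all additive guarantees is the following theorem. It was proved for directed graphs, and the undirected form follows by orienting each edge along its net flow.

\begin{theorem}[Dinitz, Garg, and Goemans \cite{DGG99}]\label{thm:dgg}
A feasible instance in which all demands share a vertex has an unsplittable multiflow of violation at most $\dmax$.
\end{theorem}

Only recently has a comparable result been obtained for \emph{fully planar} instances, those in which $G+H$ is planar.

\begin{theorem}[Alem\'an Espinosa, Kumar, Poremba, and Shepherd \cite{AKPS26}]\label{thm:planar}
A feasible fully planar instance has an unsplittable multiflow of violation at most $2\dmax$.
\end{theorem}

The same paper gives a lower bound of $1.5\,\dmax$. These results leave two questions open.

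\begin{question}\label{q:one}
Does a violation of $O(\dmax)$ suffice for all instances covered by Theorem~\ref{thm:seymour}?
\end{question}

\begin{question}\label{q:two}
What is the best constant in Theorem~\ref{thm:planar}?
\end{question}

Question~\ref{q:one} is the sharpest form, for Seymour's class, of a general question raised in \cite{AKPS26} (see also \cite{AS26}): if the cut condition implies feasibility up to a factor $\beta$, is there an unsplittable multiflow within capacities $f(\beta)\,u+O(\dmax)$? Here $\beta=1$, and we ask for no multiplicative loss at all.

The closest earlier result is due to Poremba and Shepherd \cite{PS26}. They obtain a violation of $6\dmax$ for \emph{stellar-planar} instances, which arise from a planar graph by replacing edges with planar single-source instances. This amounts to one level of gluing along pairs of vertices, and the class is incomparable with Seymour's. Graphs with no $K_5$ minor require gluing along triples, nested to unbounded depth.

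\subsection{Our results}

Our first result answers Question~\ref{q:one} affirmatively. In fact, excluding either one of the two Kuratowski graphs is enough.

\begin{theorem}\label{thm:main}
Let $(G,H,u,d)$ be a feasible instance such that $G+H$ has no $K_5$ minor, or has no $K_{3,3}$ minor. Then there is an unsplittable multiflow of violation at most $100\,\dmax$.
\end{theorem}

In the first case, feasibility can be replaced by the cut condition, by Theorem~\ref{thm:seymour}. We have not tried to optimize the constant. Our second result settles Question~\ref{q:two}: the best constant is~$2$.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a feasible fully planar instance in which every unsplittable multiflow exceeds some capacity by at least $(2-\varepsilon)\dmax$. Moreover, $G$ is series-parallel, all demands have value $1$, and all capacities are equal.
\end{theorem}

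\subsection{Connections to integral multiflows}\label{sec:integral}

Seymour \cite{Sey81} also proved that the multiflow in Theorem~\ref{thm:seymour} can be chosen integral if $u$ and $d$ are integral and their sum at every vertex is even. For unit demands this gives a violation of at most $2$: round the capacities up and repair the parities by adding a $T$-join of $G$. For general demands, one can round each value up to the form $2^{-i}\dmax$ and treat each $i$ separately, which leads to loads of at most $2u(e)+4\dmax$. The difficulty in Question~\ref{q:one} is to remove the factor $2$ when the values are unrelated.

\subsection{Further related work}

If $G$ is a cycle and $H$ is arbitrary, one obtains the ring loading problem of Schrijver, Seymour, and Winkler \cite{SSW98}, for which a violation of $1.25\,\dmax$ suffices \cite{Und26}. For outerplanar $G$, the first bound of order $\dmax$ was given in \cite{AK25} and improved to $2\dmax$ in \cite{AS26}. For series-parallel $G$, loads of $2u(e)+7.2\,\dmax$ can be achieved \cite{AKPS26}.

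Our proof builds on two ideas from the literature. The first is to represent one side of a separator by a virtual edge \cite{CSW13}, and to send any overload of that edge back through the side that caused it, as Poremba and Shepherd \cite{PS26} do. The second comes from work of Boja\'nczyk and Pilipczuk \cite{BP16} in logic. They connect the separators of a tree decomposition by paths of bounded congestion, by merging nodes until the load can be split in two. Such path families were recently applied to cycle bases in \cite{GG26}. What we add is that the merged groups can be handled as two fully planar instances, together with a scheme for exchanging indivisible demands between the groups.

\subsection{Organization of the paper}

Section~\ref{sec:overview} describes the approach and derives Theorem~\ref{thm:main} from two statements. The first provides a suitable tree decomposition and is proved in Section~\ref{sec:decomp}. The second routes the demands. Section~\ref{sec:regions} establishes the structure it needs, and Section~\ref{sec:routing} contains its proof. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conclusion} lists what remains open.

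\section{Overview}\label{sec:overview}

We scale so that $\dmax=1$. All auxiliary demands will also have value at most $1$. We often use the following fact.

\begin{observation}\label{obs:split}
Partition the demands of a feasible instance into classes, and give each class its loads in a fixed feasible multiflow as capacities. Then every class is a feasible instance, and the violations of unsplittable multiflows for the classes add up. In particular, by Theorem~\ref{thm:dgg}, a violation of $k$ can be achieved if some $k$ vertices meet all demands.
\end{observation}

The graphs in Theorem~\ref{thm:main} are glued from planar pieces and small pieces along at most three vertices. We would like to round each piece separately, with virtual edges in place of its neighbors. This overloads the virtual edges, and the excess has to be routed in the neighboring pieces, which add errors of their own. Along a long chain of pieces, the errors may pile up.

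We therefore group the pieces into \emph{regions}. A region is large enough that the excess entering it can be split in half. It is also small enough that Theorem~\ref{thm:planar} still applies to it.

\subsection{Choosing the tree decomposition}

Let $(T,(X_t)_{t\in T})$ be a rooted tree decomposition of $G+H$. The \emph{boundary} $B_t$ of a node $t$ is the intersection of $X_t$ with the bag of its parent; for the root it is empty. The \emph{interior} $I_t$ is the union of the bags of $t$ and its descendants, minus $B_t$. Let $E_t$ and $D_t$ be the sets of supply edges and demands, respectively, that have an end in $I_t$.

A vertex of $I_t$ occurs only in bags of the subtree at $t$. Hence the sets $I_t$, $E_t$, and $D_t$ shrink as $t$ moves down the tree, and the corresponding sets of two incomparable nodes are disjoint.

A vertex of $B_t$ is \emph{active} if it is incident with $E_t$. We denote the set of active vertices by $A_t$, and put $G_t=(I_t\cup A_t,E_t)$. A boundary vertex that is not active is joined to $I_t$ by demands only.

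\begin{definition}[Local graph]
Let $R$ be a connected subtree of $T$ with highest node $r$. An \emph{exit} of $R$ is a node outside $R$ whose parent is in $R$. The \emph{real edges} of $R$ are the edges of $E_r$ that lie in $E_t$ for no exit $t$. The \emph{real demands} of $R$ are obtained from $D_r$ in the same way. The \emph{local graph} $L_R$ has vertex set $\bigcup_{t\in R}X_t$. It contains the real edges and, for each exit $t$, one new \emph{virtual edge of $t$} for every pair in $A_t$.
\end{definition}

Both ends of a real edge or demand lie in a common bag of $R$. Indeed, if they share a bag at or below an exit $t$, then both are in $B_t$.

\begin{definition}[Good decomposition]\label{def:good}
A rooted tree decomposition of $G+H$, with every node labeled \emph{planar} or \emph{exceptional}, is \emph{good} if the following holds.
\begin{enumerate}
\item\label{g:one} Every non-root node $t$ satisfies $|B_t|\le3$, $I_t\ne\emptyset$, and $I_t\cup B_t\ne V$. If $|B_t|=3$, then $B_t$ differs from the boundary of the parent of $t$.
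\item\label{g:two} Every planar node $t$ comes with a simple plane graph $\Gamma_t$ on $X_t$ that contains all pairs in $X_t$ adjacent in $G+H$. The boundaries of $t$ and of its children are cliques in $\Gamma_t$, and those of size three bound faces.
\item\label{g:three} Every exceptional node $t$ has $|A_t|\le2$, and the boundaries of its children have size two. Some five vertices meet all these boundaries and all demands with both ends in $X_t$. Every cut of $L_{\{t\}}$ that separates the vertices of $A_t$ has at least two edges.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:decomp}
Suppose that $G$ is $2$-connected and that $G+H$ has no $K_5$ minor or no $K_{3,3}$ minor. Then the demands can be partitioned into $H_1$ and $H_2$ such that both $G+H_1$ and $G+H_2$ have good decompositions.
\end{theorem}

\subsection{Grouping nodes into regions}

Let $G$ be $2$-connected and fix a good decomposition. We will see that every graph $G_t$ is connected.

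\begin{definition}[Critical nodes and regions]
A proper descendant $t$ of $r$ is \emph{critical for $r$} if two vertices of $A_r$ lie in different components of $G_r-E_t$. The \emph{region with top $r$} is $\{r\}$ if $r$ is exceptional. Otherwise, it is the largest connected subtree with highest node $r$ whose other nodes are all planar and critical for $r$.
\end{definition}

We partition $T$ into regions by starting with the root as a top and making every exit of a region a new top. A region is planar or exceptional according to its top. The next two lemmas express that planar regions are large enough and small enough.

\begin{lemma}\label{lem:cuts}
Let $R$ be a planar region with top $r$. Every cut of $L_R$ that separates two vertices of $A_r$ contains a real edge, or a virtual edge of an exceptional exit, or virtual edges of two different exits.
\end{lemma}

\begin{lemma}\label{lem:twoplanar}
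Let $R$ be a planar region with top $r$. Then $\bigcup_{t\in R}\Gamma_t$ is the union of two planar graphs $\Gamma^1$ and $\Gamma^2$, each of which contains all pairs adjacent in $L_R$ and all pairs in $B_r$.
\end{lemma}

\subsection{Two passes suffice}

We round the regions twice. An upward pass routes the demands that originate in or below a region, and may hand some of them to the region above or to the exits. A downward pass routes the demands that a region has received from above. Lemma~\ref{lem:twoplanar} bounds the error made in one region, and Lemma~\ref{lem:cuts} keeps the errors from accumulating. This yields the following.

\begin{theorem}\label{thm:routing}
A feasible instance in which $G$ is $2$-connected and $G+H$ has a good decomposition admits an unsplittable multiflow of violation at most $50\,\dmax$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By feasibility, no demand joins different components of $G$, so we may assume that $G$ is connected. For a block $K$ of $G$, let $\pi(v)$ be the vertex of $K$ nearest to $v$. Replace each demand $vw$ by a demand $\pi(v)\pi(w)$ of the same value, discarding loops. This gives a feasible instance on $K$. Its supply and demand graphs together form a minor of $G+H$, up to parallel edges, because the fibers of $\pi$ are connected in $G$. Paths found in the blocks can be concatenated, so it suffices to treat each block.

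A block with two vertices is covered by Theorem~\ref{thm:dgg}. In any other block, we split the demands by Theorem~\ref{thm:decomp} and apply Theorem~\ref{thm:routing} to both classes. By Observation~\ref{obs:split}, the violation is at most $100\,\dmax$.
\end{proof}

\section{Finding a good decomposition}\label{sec:decomp}

Let $V_8$ be the cycle on $0,\dots,7$ together with the four chords joining opposite vertices. We use the classical structure theorems in the following form. An \emph{adhesion set} at a node is the intersection of its bag with a neighboring bag.

\begin{theorem}[Wagner \cite{Wag37a,Wag37b}, Hall \cite{Hal43}]\label{thm:wagner}
Every simple graph with no $K_5$ minor or no $K_{3,3}$ minor is a spanning subgraph of a simple graph $\Gamma$ that has a tree decomposition with the following properties. Every adhesion set is a clique of $\Gamma$ of size at most three. Every bag induces a planar graph, $V_8$, or $K_5$. In the last two cases, the adhesion sets at the node have size at most two.
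\end{theorem}

We need three facts about $V_8$ and $K_5$.
\begin{enumerate}[label=(\alph*)]
\item\label{f:cover} Five vertices meet all edges. For $V_8$, take the complement of $\{0,3,6\}$.
\item\label{f:cuts} Every cut has at least four edges, except for the three edges at a vertex of $V_8$. Indeed, $V_8$ is cubic and triangle-free, so sets of $2$, $3$, and $4$ vertices span at most $1$, $2$, and $4$ edges.
\item\label{f:tw} Deleting any edge leaves a graph of treewidth at most three. This is clear for $K_5$. For $V_8$, we obtain a subdivision of a simple cubic graph on six vertices, that is, of $K_{3,3}$ or the prism, and both have treewidth three.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Apply Theorem~\ref{thm:wagner} to the simple graph underlying $G+H$. Embed each planar graph $\Gamma[X_t]$ and call it $\Gamma_t$. If one of its triangles does not bound a face, then it has vertices on both sides, and we split the bag into two along the triangle. Every adhesion set at $t$ is a clique and thus lies in one of the two new bags. Repeating this, we may assume that all triangles of each $\Gamma_t$ bound faces.

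Next, merge every bag that is contained in a neighboring bag into that neighbor. All properties are preserved. As $G$ is $2$-connected, every adhesion set now has size at least two.

\emph{Partitioning the demands.} Let $t$ be a node with $\Gamma[X_t]$ nonplanar. Call an edge of $\Gamma[X_t]$ \emph{hollow} if its ends are not adjacent in $G$ and do not form an adhesion set at $t$. A hollow edge lies in no other bag. At each such node with at least two hollow edges, mark one of them. Let $H_1$ consist of the demands parallel to marked edges, and $H_2$ of all others. We now fix $i\in\{1,2\}$ and construct a good decomposition of $G+H_i$.

\emph{Nodes with at least two hollow edges.} At such a node $t$, some hollow edge $e$ is not parallel to any demand of $H_i$. By \ref{f:tw}, the graph $\Gamma[X_t]-e$ has a tree decomposition with distinct bags of size four. Substitute it for $t$, and attach each old neighbor to a bag containing the corresponding adhesion pair. The new nodes are labeled planar and come with the graph $K_4$.

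Still no bag is contained in a neighboring one. Root the tree arbitrarily, and reattach every node $t$ with $|B_t|=3$ to the highest node whose bag contains $B_t$. This involves only planar nodes and changes no boundary. Now Definition~\ref{def:good}\,\ref{g:one} and~\ref{g:two} hold.

\emph{Nodes with at most one hollow edge.} We label the remaining nonplanar nodes exceptional. Let $t$ be one of them. In view of \ref{f:cover}, only the last condition of Definition~\ref{def:good}\,\ref{g:three} is in question. It is void if $t$ is the root, so let $B_t=\{p,q\}$. The graph $L_{\{t\}}$ contains every edge of $\Gamma[X_t]$, except possibly $pq$ and the hollow edge. By \ref{f:cuts}, the condition holds unless $\Gamma[X_t]=V_8$ and the hollow edge shares an end with $pq$, say $p$.

In that case, let $pp'$ be the third edge of $V_8$ at $p$. Between $t$ and its parent, insert a planar node whose bag is $\{p,q,p'\}$ and whose plane graph is a triangle. Move all children of $t$ whose boundary contains $p$ to this new node; their boundaries are $\{p,q\}$ or $\{p,p'\}$. Conditions~\ref{g:one} and~\ref{g:two} continue to hold.

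Now $B_t=\{p,q,p'\}$. The only possible neighbor of $p$ in $I_t$ is the other end of the hollow edge, so $p$ is not active and $A_t\subseteq\{q,p'\}$. Moreover, $L_{\{t\}}$ contains $V_8-p$. Every cut of $V_8-p$ has at least two edges: adding $p$ to the side with more of its neighbors adds at most one edge and gives a cut of $V_8$. Thus condition~\ref{g:three} holds as well.
\end{proof}

\section{Regions are neither too small nor too large}\label{sec:regions}

In this section and the next, $G$ is $2$-connected and a good decomposition of $G+H$ is fixed.

\begin{lemma}\label{lem:connected}
Every graph $G_t$ is connected, and $|A_t|\ge2$ unless $t$ is the root.
\end{lemma}

\begin{proof}
For the root, $G_t=G$. Otherwise $I_t$ is nonempty and some vertex lies outside $I_t\cup B_t$. By $2$-connectivity, every component of $G[I_t]$ has at least two neighbors in $B_t$. Since $|B_t|\le3$, any two components have a common neighbor.
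\end{proof}

\subsection{Cuts in a region (Proof of Lemma~\ref{lem:cuts})}

Consider a cut of $L_R$ that separates two vertices of $A_r$ and contains no real edge. If it contains no virtual edge of an exit $s$, then $A_s$ lies on one side, and we add $I_s$ to that side. No edge of $E_s$ then crosses the cut. Since $G_r$ is connected, this cannot happen for all exits.

Suppose that it happens for all exits but one, say $t$. Then we have separated two vertices of $A_r$ in $G_r-E_t$, so $t$ is critical for $r$. By the maximality of $R$, the node $t$ is exceptional. \qed

\subsection{Covering a region by two planar graphs (Proof of Lemma~\ref{lem:twoplanar})}

Planarity can fail only where several pieces are glued to the same triangle. We first show that this happens in just one way within a region.

Let $\Delta$ be a set of three vertices, and consider the nodes $t\in R\setminus\{r\}$ with $B_t=\Delta$. By Definition~\ref{def:good}\,\ref{g:one}, all of them are children of the highest node whose bag contains $\Delta$. Hence their sets $E_t$ are disjoint.

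For each of them, $A_t$ is not contained in one component of $G_r-E_t$. Otherwise, every passage through $E_t$ of a path between vertices of $A_r$ could be bypassed, and $t$ would not be critical. By Lemma~\ref{lem:connected}, it follows that none of the sets $A_t$ is contained in another. So if there are several such nodes, then the sets $A_t$ are distinct pairs in $\Delta$. There cannot be three, because any two of the graphs $G_t$ together connect $\Delta$.

If there are exactly two such nodes $t$ and $t'$, we call them \emph{twins}. We give one of them type $1$ and the other type $2$. For a twin $t$, let $z_t$ be the unique vertex of $B_t\setminus A_t$. Note that $z_t\in A_{t'}$.

Fix $i\in\{1,2\}$. We define graphs $\Gamma^i_t$ for $t\in R$ from the bottom up. Start with $\Gamma_t$. For each child $s\in R$ of $t$, add $\Gamma_s^i-z_s$ if $s$ is a twin of type $i$, and add $\Gamma_s^i$ otherwise. Finally, let $\Gamma^i=\Gamma^i_r$.

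\emph{Planarity.} We claim by induction that $\Gamma_t^i$ has a plane embedding in which $B_t$ bounds a face if $|B_t|=3$. Each graph added to $\Gamma_t$ meets it in an edge or in a triangle. These triangles differ from each other and from $B_t$, and they bound faces both in $\Gamma_t$ and in the added graph. So we can draw the graphs attached along triangles inside the corresponding faces of $\Gamma_t$. Afterwards, we draw each graph attached along an edge right next to that edge, on a side that is not the face reserved for $B_t$. This proves the claim.

\emph{Missing edges.} When $z_s$ is deleted, its edges to the rest of $B_s$ are restored by the parent of $s$. Therefore, an edge of $\bigcup_{t\in R}\Gamma_t$ that is missing from $\Gamma^i$ joins $z_s$ to $I_s$ for some twin $s$ of type $i$.

Such a pair does not lie in $B_r$. It is not joined by a real edge, since $z_s\notin A_s$. If it were joined by a virtual edge of an exit $t$, then $t$ would be a descendant of $s$, and $z_s$ would be incident with $E_t\subseteq E_s$, which is again impossible. Thus $\Gamma^i$ contains all the required pairs.

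It remains to show that no edge is missing from both graphs. Suppose that an edge joins $z_t$ to $I_t$ and also $z_s$ to $I_s$, for twins $s$ and $t$ of different types. A bag containing both its ends lies in the subtrees of both nodes, so we may assume that $s$ is a proper descendant of $t$. Then $I_s\subseteq I_t$, which forces $z_s=z_t$. The twin $s'$ of $s$ is a descendant of $t$ as well, and $z_s\in A_{s'}$. Hence $z_t$ is incident with $E_{s'}\subseteq E_t$, contradicting $z_t\notin A_t$. \qed

\section{Routing in two passes (Proof of Theorem~\ref{thm:routing})}\label{sec:routing}

If $f$ is a list of demands or a weight function on pairs of vertices, we write $f[v]$ for the total value at the vertex $v$. On at most three vertices, every cut isolates a single vertex. So Theorem~\ref{thm:seymour} gives the following.

\begin{observation}\label{obs:triangle}
In a complete graph on at most three vertices with capacities $w$, demands $f$ are feasible if $f[v]\le w[v]$ for all $v$.
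\end{observation}

For a non-root top $t$, let $\mathbf 1_t$ give weight $1/(|A_t|-1)$ to each pair in $A_t$ and weight $0$ to all other pairs. Then $\mathbf 1_t[v]=1$ for $v\in A_t$, and every cut that splits $A_t$ has $\mathbf 1_t$-weight exactly $1$.

Fix a feasible multiflow $x$. For each non-root top $t$, we record how $x$ passes through $B_t$. Consider a path that $x$ uses for a demand $h$. All subpaths below have at least one edge.
\begin{itemize}
\item If $h\in D_t$, then every maximal subpath avoiding $E_t$ has both ends in $B_t$. Let $\alpha_t(pq)$ be the total flow on such subpaths with ends $p$ and $q$, over all $h\in D_t$.
\item If $h\notin D_t$, then every maximal subpath inside $E_t$ has both ends in $A_t$. Let $\beta_t(pq)$ be the total flow on such subpaths with ends $p$ and $q$, over all $h\notin D_t$.
\end{itemize}
Now let $R$ be a region with top $r$. We split the load of each real edge $e$ as $x^{\rm in}(e)+x^{\rm out}(e)$, and write $\beta_t=\beta_t^{\rm in}+\beta_t^{\rm out}$ for each exit $t$. In both cases, the first term is the contribution of the demands in $D_r$, and the second is that of all other demands.

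Finally, for a top $r$, let $c_r=4$ if $r$ is planar and $c_r=5$ if $r$ is exceptional. For a non-root top, put
\[
\gamma_r=c_r(|B_r|-1).
\]
Thus $\gamma_r\le10$, and $\gamma_r\le5$ if $|B_r|=2$.

\subsection{The upward pass}

We process the regions from the leaves to the root. Each region with a non-root top $r$ produces a list $U_r$ of demands on $B_r$ such that
\begin{equation}\label{eq:up}
U_r[v]\le\alpha_r[v]+\gamma_r\mathbf 1_r[v]\qquad\text{for all }v\in B_r.
\end{equation}
Note that no excess is allowed at a vertex that is not active.

Let $R$ be a region with top $r$ whose exits have been processed. The supply graph of its \emph{upward instance} is $L_R$ together with one new \emph{top edge} for each pair in $B_r$. The demands are the real demands of $R$ and those in the lists $U_t$ of the exits. The capacities are $x^{\rm in}$ on real edges, $\beta_t^{\rm in}+\gamma_t\mathbf 1_t$ on the virtual edges of an exit $t$, and $\alpha_r$ on top edges.

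\begin{lemma}\label{lem:up}
The upward instance is feasible and has an unsplittable multiflow of violation at most $c_r$.
\end{lemma}

\begin{proof}
Take the paths of $x$ for the real demands and, for each exit $t$, the subpaths counted in $\alpha_t$. In each of them, replace every maximal subpath inside $E_s$, for an exit $s$, by a virtual edge of $s$. Replace every maximal subpath avoiding $E_r$ by a top edge. The result routes the real demands and sends $\alpha_t(pq)$ units between $p$ and $q$, for every exit $t$ and every pair in $B_t$. Its loads are $x^{\rm in}$, $\beta_s^{\rm in}$, and $\alpha_r$.

By \eqref{eq:up} and Observation~\ref{obs:triangle}, the list $U_t$ can be routed in the complete graph on $B_t$ with capacities $\alpha_t+\gamma_t\mathbf 1_t$. We realize the first summand by the flows just constructed, and the second by the remaining capacity on the virtual edges of $t$. This proves feasibility.

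If $R$ is planar, then every demand is parallel to an edge of $\Gamma^1$ or $\Gamma^2$ from Lemma~\ref{lem:twoplanar}, while every supply edge is parallel to an edge of both. So the demands split into two fully planar instances, and Theorem~\ref{thm:planar} and Observation~\ref{obs:split} give a violation of at most $4$. If $R$ is exceptional, then five vertices meet all demands, and Observation~\ref{obs:split} gives a violation of at most $5$.
\end{proof}

Fix such an unsplittable multiflow. In each of its paths, consider every maximal subpath consisting of top edges. We add to $U_r$ a demand between the ends of this subpath, with the value that the path carries.

We check \eqref{eq:up}. The quantity $U_r[v]$ is at most the load of the top edges at $v$, and hence at most $\alpha_r[v]+\gamma_r$. If $v\in B_r\setminus A_r$, then $v$ is incident with top edges only. So one of the subpaths can end at $v$ only if the whole path does. Thus $U_r[v]$ is at most the total demand at $v$ in the upward instance, which is at most $\alpha_r[v]$ by feasibility.

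In the same way, each maximal subpath consisting of virtual edges of an exit $t$ gives a demand on $A_t$. These demands form a list $W'_t$ with
\begin{equation}\label{eq:wone}
W_t'[v]\le\beta_t^{\rm in}[v]+\gamma_t+c_r(|A_t|-1)\qquad\text{for all }v\in A_t.
\end{equation}

\subsection{The downward pass}

We now process the regions from the root to the leaves. Each non-root top $r$ receives a list $W_r$ of demands on $A_r$. It consists of $W'_r$ and a list $W''_r$ produced in this pass by the region above. We maintain that, for all $v\in A_r$,
\begin{equation}\label{eq:down}
W_r[v]\le\beta_r[v]+\lambda_r,\qquad\text{where }
\lambda_r=\begin{cases}44&\text{if $r$ is planar,}\\66&\text{if $r$ is exceptional.}\end{cases}
\end{equation}
The root region has nothing to route, and $W''_t$ is empty for its exits.

Let $R$ be any other region, and suppose that its top $r$ satisfies \eqref{eq:down}. We define spare capacities $w$ on $L_R$.
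\begin{itemize}
\item If $R$ is planar, then real edges get $44$. The virtual edges of an exit $t$ get $22\cdot\mathbf 1_t$ if $t$ is planar, and $44\cdot\mathbf 1_t$ if $t$ is exceptional.
\item If $R$ is exceptional, then every edge gets $33$.
\end{itemize}
Every cut of $L_R$ that splits $A_r$ has $w$-capacity at least $\lambda_r$. This follows from Lemma~\ref{lem:cuts} in the first case and from Definition~\ref{def:good}\,\ref{g:three} in the second.

The \emph{downward instance} has supply graph $L_R$ and demands $W_r$. Its capacities are $x^{\rm out}+w$ on real edges and $\beta_t^{\rm out}+w$ on the virtual edges of an exit $t$.

\begin{lemma}\label{lem:down}
The downward instance has an unsplittable multiflow of violation at most $|A_r|-1$.
\end{lemma}

\begin{proof}
In the subpaths counted in $\beta_r$, replace every maximal subpath inside $E_t$, for an exit $t$, by a virtual edge of $t$. This routes the amounts $\beta_r$ in $L_R$ with loads $x^{\rm out}$ and $\beta_t^{\rm out}$. A cut that splits $A_r$ separates one vertex $v\in A_r$ from the others, and so its capacity is at least $\beta_r[v]+\lambda_r\ge W_r[v]$. Hence the cut condition holds.

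If $R$ is planar, then the instance is fully planar by Lemma~\ref{lem:twoplanar}, and therefore feasible by Theorem~\ref{thm:seymour}. If $R$ is exceptional, then $|A_r|=2$ and the max-flow min-cut theorem gives feasibility. Since $|A_r|-1$ vertices meet all demands, Observation~\ref{obs:split} completes the proof.
\end{proof}

Fix such an unsplittable multiflow. For each exit $t$, let $W''_t$ contain one demand for every maximal subpath consisting of virtual edges of $t$, as before. Let $w_t$ be the restriction of $w$ to these edges. Then
\[
W''_t[v]\le\beta_t^{\rm out}[v]+w_t[v]+(|A_r|-1)(|A_t|-1)\qquad\text{for all }v\in A_t.
\]
Adding \eqref{eq:wone}, we obtain
\[
W_t[v]-\beta_t[v]\le
\begin{cases}
10+8+22+4=44&\text{if $r$ and $t$ are planar,}\\
10+8+44+4=66&\text{if $r$ is planar and $t$ is exceptional,}\\
5+5+33+1=44&\text{if $r$ is exceptional.}
\end{cases}
\]
The last line uses $|A_r|=|B_t|=2$. Thus $t$ satisfies \eqref{eq:down}. For the exits of the root region, \eqref{eq:down} follows from \eqref{eq:wone} alone.

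\subsection{Assembling the paths}

We first turn the paths of the downward instances into walks in $G$, starting at the leaves. Each maximal subpath of virtual edges of an exit $t$ corresponds to a demand in $W_t$, and we replace it by the walk already constructed for that demand.

We then do the same for the upward instances, starting at the root. Subpaths of virtual edges are replaced as before. A maximal subpath of top edges corresponds to a demand in $U_r$. This demand belongs to the upward instance of the region above, so its walk is already available.

Every demand of $H$ is a real demand of exactly one region, and thus receives a walk in $G$. Every auxiliary demand is substituted exactly once, into a path of the same value. Hence the load of a real edge $e$ of a region, counted with multiplicity, is the sum of its loads in the two instances of that region. By Lemmas~\ref{lem:up} and~\ref{lem:down}, this exceeds $x^{\rm in}(e)+x^{\rm out}(e)\le u(e)$ by at most $4+44+2=50$ in a planar region, and by at most $5+33+1=39$ in an exceptional one. Shortening the walks to paths increases no load. This proves Theorem~\ref{thm:routing}. \qed

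\section{The fully planar bound is tight (Proof of Theorem~\ref{thm:lower})}\label{sec:lower}

Choose an integer $n\ge1$ with $\eta:=2/(n+1)\le\varepsilon$. We define networks $N_0,\dots,N_n$, each with two \emph{poles} and some \emph{own} demands. All supply edges have capacity $1+\eta$.

The network $N_0$ is a single supply edge between its poles. To obtain $N_k$ with poles $p$ and $q$, take one copy of $N_{k-1}$ with poles $p,m$ and another with poles $m,q$. Add a vertex $w$, supply edges $pw$ and $wq$, and a unit demand $wm$; see Figure~\ref{fig:lower}. The own demands of $N_k$ are $wm$ and those of the two copies.

Our instance is $N_n$ together with three further unit demands between its poles. The supply graph is series-parallel. By induction, $N_k$ and its own demands can be drawn in the plane with both poles on the outer face. So the instance is fully planar.

\begin{figure}[ht]
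\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=1pt,minimum size=16pt}]
\draw[fill=black!10] (1.5,0) ellipse (1.5 and 0.4);
\draw[fill=black!10] (4.5,0) ellipse (1.5 and 0.4);
\node at (1.5,0) {$N_{k-1}$};
\node at (4.5,0) {$N_{k-1}$};
\node[v] (p) at (0,0) {$p$};
\node[v] (m) at (3,0) {$m$};
\node[v] (q) at (6,0) {$q$};
\node[v] (w) at (3,1.6) {$w$};
\draw[thick] (p) to[bend left=20] (w);
\draw[thick] (w) to[bend left=20] (q);
\draw[thick,dashed,red] (w) -- (m);
\end{tikzpicture}
\caption{The network $N_k$. The dashed edge is a unit demand.}\label{fig:lower}
\end{figure}

\begin{lemma}
The instance is feasible.
\end{lemma}

\begin{proof}
We show by induction that $N_k$ can carry its own demands together with $1+(k+1)\eta$ units between its poles. For $k=n$, this amount is $3$. The case $k=0$ is clear.

For $k\ge1$, send half of the demand $wm$ through $p$ and the first copy, and half through $q$ and the second. Between the poles, send $\frac12+\eta$ units through $w$ and $\frac12+k\eta$ units through the two copies. Both edges at $w$ then have load $1+\eta$, and each copy has to carry $1+k\eta$ units between its poles, which it can.
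\end{proof}

\begin{lemma}
Every unsplittable multiflow has load at least $3$ on some edge.
\end{lemma}

\begin{proof}
Suppose that all loads are at most $2$. Say that the path of a demand \emph{crosses} a copy of $N_k$ if the demand is not an own demand of this copy and the path contains a subpath inside the copy from one pole to the other. Three paths cross $N_n$.

Assume that three paths cross a copy of $N_k$ with $k\ge1$, and let $Q$ be the path of its demand $wm$. Then $Q$ is not among the three. It uses one of the two edges at $w$, so at most one of the three paths uses both of these edges. Hence at least two of them pass through $m$ and cross both copies of $N_{k-1}$.

The last edge of $Q$ is incident with $m$ and lies in one of these two copies. As $w$ is outside that copy, $Q$ must enter it through its other pole, and therefore crosses it. So three paths cross a copy of $N_{k-1}$. Repeating the argument, we find three paths on a single edge, a contradiction.
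\end{proof}

Some capacity is thus exceeded by at least $3-(1+\eta)\ge2-\varepsilon$, which proves Theorem~\ref{thm:lower}.

\section{Concluding remarks}\label{sec:conclusion}

Theorems~\ref{thm:planar} and~\ref{thm:lower} determine the best constant for fully planar instances. For all of Seymour's class, we only know that it lies between $2$ and $100$. If all demands have the same value, it equals $2$, by Theorem~\ref{thm:lower} and the argument in Section~\ref{sec:integral}. We know of no instance in the class that requires more.

The cut condition remains sufficient under the weaker assumption that $G+H$, with the demands as odd edges, has no odd-$K_5$ minor \cite{Gue01}. Our proof relies on Theorem~\ref{thm:wagner} and does not cover this case. It would be interesting to know whether a violation of $O(\dmax)$ suffices there as well.

\begin{thebibliography}{AKPS26}
\small
\bibitem[AK25]{AK25} D.~Alem\'an Espinosa and N.~Kumar. Unsplittable multicommodity flows in outerplanar graphs. arXiv:2505.13635, 2025.
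\bibitem[AKPS26]{AKPS26} D.~Alem\'an Espinosa, N.~Kumar, J.~Poremba, and F.~B.~Shepherd. Unsplittable flow cut gap in undirected graphs. In \emph{Proceedings of SODA}, 2026.
\bibitem[AS26]{AS26} D.~Alem\'an Espinosa and N.~Schlomberg. Pinning on tight cuts: improved algorithm and bounds for unsplittable multicommodity flows in outerplanar graphs. In \emph{Proceedings of ICALP}, 2026. arXiv:2606.04456.
\bibitem[BP16]{BP16} M.~Boja\'nczyk and Mi.~Pilipczuk. Definability equals recognizability for graphs of bounded treewidth. In \emph{Proceedings of LICS}, 2016. arXiv:1605.03045.
\bibitem[CSW13]{CSW13} C.~Chekuri, F.~B.~Shepherd, and C.~Weibel. Flow-cut gaps for integer and fractional multiflows. \emph{Journal of Combinatorial Theory, Series B} 103, 2013.
\bibitem[DGG99]{DGG99} Y.~Dinitz, N.~Garg, and M.~X.~Goemans. On the single-source unsplittable flow problem. \emph{Combinatorica} 19, 1999.
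\bibitem[GG26]{GG26} C.~Geniet and U.~Giocanti. Basis number of graphs excluding minors. arXiv:2601.05195, 2026.
\bibitem[Gue01]{Gue01} B.~Guenin. A characterization of weakly bipartite graphs. \emph{Journal of Combinatorial Theory, Series B} 83, 2001.
\bibitem[Hal43]{Hal43} D.~W.~Hall. A note on primitive skew curves. \emph{Bulletin of the American Mathematical Society} 49, 1943.
\bibitem[PS26]{PS26} J.~Poremba and F.~B.~Shepherd. A family of well-behaved multiflow instances. arXiv:2611.03858, 2026. To appear in \emph{SOSA 2027}.
\bibitem[SSW98]{SSW98} A.~Schrijver, P.~Seymour, and P.~Winkler. The ring loading problem. \emph{SIAM Journal on Discrete Mathematics} 11, 1998.
\bibitem[Sey81]{Sey81} P.~D.~Seymour. Matroids and multicommodity flows. \emph{European Journal of Combinatorics} 2, 1981.
\bibitem[Und26]{Und26} F.~Unda. An upper bound of $L^*+\frac54D$ for the ring loading problem. arXiv:2612.08877, 2026.
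\bibitem[Wag37a]{Wag37a} K.~Wagner. \"Uber eine Eigenschaft der ebenen Komplexe. \emph{Mathematische Annalen} 114, 1937.
\bibitem[Wag37b]{Wag37b} K.~Wagner. \"Uber eine Erweiterung eines Satzes von Kuratowski. \emph{Deutsche Mathematik} 2, 1937.
\end{thebibliography}

\end{document}
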